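\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Ln}[1]{\left\Vert #1 \right\Vert_{L_2}}
\newcommand{\ip}[2]{\left\langle #1,\, #2 \right\rangle}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\va}{\bm{a}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
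\newcommand{\cov}{\bm{\Sigma}}
\newcommand{\scov}{\widehat{\bm{\Sigma}}_n}

\title{The Masked Sample Covariance Estimator:\\
An Analysis via Orthogonal Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When samples are scarce, a covariance estimate can be stabilized by weighting its
entries with a fixed mask. Chen, Gittens, and Tropp bounded the spectral-norm
fluctuation of this estimator for every mask and every distribution with four
moments. Their argument rests on the matrix Khintchine inequality.

This paper gives a short, self-contained proof of their theorem, with the same
constants. We follow a single vector as it is multiplied repeatedly by the error
matrix, and we control each multiplication with the Cauchy--Schwarz inequality.
No symmetrization, trace inequality, or previously known matrix concentration
result is used. For Gaussian samples, the same computation removes a logarithmic
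factor from the bound.

\medskip\noindent
\emph{Keywords:} covariance estimation, Hoeffding decomposition, matrix Rosenthal
inequality, random matrix, Schur product.

\noindent
\emph{2020 Math Subject Classification.} Primary: 60B20; Secondary: 62H12, 60G50.
\end{abstract}

\section{Introduction}

The sample covariance matrix is unreliable when there are fewer observations than
variables. If we know in advance which covariances matter, we can do better by
suppressing the others. Levina and Vershynin~\cite{LV} described this strategy in
terms of a \emph{mask} and analyzed it for Gaussian data. Chen, Gittens, and
Tropp~\cite{CGT} sharpened the analysis and extended it to all distributions with
finite fourth moments.

The main theorem of~\cite{CGT} concerns a sum of independent random matrices, and
its proof draws on the theory of noncommutative moment inequalities. Our purpose is
to show that the geometry of orthogonal projections is enough. The viewpoint, in
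which a random matrix acts on a space of random vectors, has been used recently by
Heidary~\cite{Hei} and by Bandeira et al.~\cite{BKNPW}.
Section~\ref{sec:history} describes these and other precedents.

\subsection{The Masked Estimator}

Let $\vx = (X_1,\dots,X_p)^*$ be a zero-mean random vector in $\R^p$, and let
$\vx_1,\dots,\vx_n$ be independent copies of it. The covariance matrix and the sample
covariance matrix are
\begin{equation}\label{eqn:cov}
\cov := \E \vx\vx^* \qquad\text{and}\qquad
\scov := \frac1n \sum\nolimits_{i=1}^n \vx_i\vx_i^* .
\end{equation}
A mask is a fixed, real, symmetric $p\times p$ matrix $\bM = (m_{jl})$. The masked
estimator is $\bM\odot\scov$, where $\odot$ is the entrywise product. Its error is
the sum of a deterministic bias $\bM\odot\cov-\cov$ and a random fluctuation
$\bM\odot\scov-\bM\odot\cov$. Only the fluctuation concerns us here.

\subsection{The Size of the Fluctuation}

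Two features of the mask enter the bound: its spectral norm $\norm{\bM}$ and the
largest Euclidean norm $\norm{\bM}_{1\to2}$ of one of its columns. The result is
easiest to read in the Gaussian case. Write $\norm{\cov}_{\max}$ for the largest
absolute entry of $\cov$.

\begin{theorem}[Gaussian Samples; Chen--Gittens--Tropp]\label{thm:gauss}
If $p\ge3$ and $\vx$ is Gaussian, then, for an absolute constant $\mathrm{C}$,
\begin{multline*}
\Bigl[\E\bigl\Vert\bM\odot\scov-\bM\odot\cov\bigr\Vert^2\Bigr]^{1/2} \\
\le \mathrm{C}\left[
\norm{\bM}_{1\to2}\sqrt{\frac{\norm{\cov}_{\max}\norm{\cov}\log p}{n}}
+ \norm{\bM}\,\frac{\norm{\cov}_{\max}\log p\cdot\log(np)}{n}\right].
\end{multline*}
\end{theorem}

This is a special case of their main theorem, which we state and prove as
Theorem~\ref{thm:main}.

\subsection{The Idea of the Proof}

Let $\bS$ be a sum of $n$ independent, centered, self-adjoint random matrices, and fix
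a vector $\vu$. The random vector $\bS^k\vu$ is a sum of terms that each involve at most
$k$ of the summands. For a random vector of this kind, the mean-square changes caused by
averaging out each summand separately add up to at most $k$ times its mean square,
however large $n$ may be. This fact and Cauchy--Schwarz show that each step of the
sequence
\[
\vu,\quad \bS\vu,\quad \bS^2\vu,\quad \dots,\quad \bS^k\vu
\]
multiplies the root-mean-square length by at most $2\sqrt{k}\,\sigma+kR$. Here
$\sigma^2=\Vert\E\bS^2\Vert$, and $R$ bounds the norms of the summands. We then sum
over the $p$ coordinate vectors $\vu$ and take $k\approx\log p$. One truncation
accounts for unbounded summands.

\subsection{Comparison with Earlier Proofs}

The argument in~\cite{CGT}, which descends from work of Rudelson~\cite{Rud},
symmetrizes the sum and quotes the matrix Khintchine inequality. This leaves a random
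sum of squares. To control it, one symmetrizes again, applies the Khintchine
inequality again, and solves a quadratic inequality. The most elementary complete
treatment of this moment bound that we know is due to Tropp~\cite{Tro16}. It keeps
both stages and supplies a proof of the Khintchine inequality from a trace version of
the inequality between the geometric and arithmetic means. The proofs by exchangeable
pairs (\cite{MJCFT} and~\cite[App.~B]{Tro26}) also depend on a trace inequality and pass
through the positive-semidefinite case. Another route~\cite{JMSW} truncates the
summands and invokes a matrix Bernstein inequality, whose standard proof uses Lieb's
concavity theorem~\cite{Tro12}.

Each of these arguments needs an inequality that rearranges noncommuting factors
under a trace. We never rearrange a product, so no such inequality arises. The
deterministic matrix variance appears directly, so there is no random sum of squares
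to estimate either. We also replace the variance calculation of~\cite{CGT}, which
uses Schur's product theorem, by one scalar Cauchy--Schwarz inequality.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and proves the one fact about projections that
we need. Section~\ref{sec:main} states the main theorem and reduces it to a few
calculations with the mask (Section~\ref{sec:mask}) and a moment inequality
(Section~\ref{sec:moment}). Appendix~\ref{app:gauss}, which is not needed for the main
theorem, removes the factor $\log(np)$ from Theorem~\ref{thm:gauss}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Vectors and matrices are real, the symbol ${}^*$ is the transpose, and
$\mathbf{e}_1,\dots,\mathbf{e}_p$ is the standard basis of $\R^p$. We use
$\norm{\cdot}$ for the Euclidean norm of a vector and the spectral norm of a matrix,
and $\norm{\cdot}_\infty$ for the largest absolute entry of a vector. For a random
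scalar, vector, or matrix, we set $\Ln{\cdot} := (\E\norm{\cdot}^2)^{1/2}$.
Logarithms are natural.

\subsection{Facts about Averaging Projections}\label{sec:proj}

Let $\omega_1,\dots,\omega_n$ be independent random vectors or matrices. The
square-integrable $\R^p$-valued functions of these variables form a Hilbert space with
inner product $\ip{\vg}{\vf} := \E\vg^*\vf$. Let $\Av_i$ denote the expectation over
$\omega_i$ with the other variables held fixed, and put $\Df_i := \mathsf{I}-\Av_i$.
By Fubini's theorem, these operators are commuting orthogonal projections.

We say that $\vf$ has \emph{order at most $k$} if it is a finite sum of
square-integrable functions, each depending on at most $k$ of the variables. The next
bound is a standard consequence of the Hoeffding decomposition~\cite{Hoe,ES}.

\begin{lemma}[Functions of Low Order]\label{lem:order}
If $\vf$ has order at most $k$, then $\sum_i\Ln{\Df_i\vf}^2\le k\Ln{\vf}^2$.
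\end{lemma}

\begin{proof}
Multiply out $\mathsf{I}=\prod_i(\Av_i+\Df_i)$ to write $\vf=\sum_J\vf_J$, where
$\vf_J := \prod_{i\in J}\Df_i\prod_{i\notin J}\Av_i\,\vf$ for
$J\subseteq\{1,\dots,n\}$. Since $\Av_i\Df_i=0$, the components $\vf_J$ are orthogonal,
and $\Df_i\vf=\sum_{J\ni i}\vf_J$. The projection $\Df_i$ annihilates every function
that does not depend on $\omega_i$, so $\vf_J=\bm{0}$ when $|J|>k$. Hence
$\sum_i\Ln{\Df_i\vf}^2=\sum_J|J|\Ln{\vf_J}^2\le k\Ln{\vf}^2$.
\end{proof}

\section{Masked Covariance Estimation}\label{sec:main}

We now state the main theorem, specialize it to Gaussian samples, and assemble its
proof.

\subsection{Moment Parameters}

As in~\cite{CGT}, we measure the coordinates and the marginals of $\vx$ by
\[
\mu_r := \max\nolimits_j\bigl(\E|X_j|^r\bigr)^{1/r}
\qquad\text{and}\qquad
\nu := \sup_{\norm{\vu}=1}\bigl(\E|\vu^*\vx|^4\bigr)^{1/4}.
\]

\subsection{The Main Result}

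The following statement is~\cite[Thm.~3.1]{CGT}.

\begin{theorem}[The Masked Estimator; Chen--Gittens--Tropp]\label{thm:main}
Let $p\ge3$, let $\bM$ be a symmetric $p\times p$ matrix, and let $\vx$ be a zero-mean
random vector in $\R^p$ with finite fourth moments. With the notation~\eqref{eqn:cov},
\begin{multline}\label{eqn:main}
\Bigl[\E\bigl\Vert\bM\odot\scov-\bM\odot\cov\bigr\Vert^2\Bigr]^{1/2} \\
\le \sqrt{\frac{8\e\log p}{n}}\,\norm{\bM}_{1\to2}\,\mu_4\nu
+\frac{8\e\log p}{n}\,\norm{\bM}\,
\Bigl[\E\max\nolimits_i\norm{\vx_i}_\infty^4\Bigr]^{1/2}.
\end{multline}
In addition,
\begin{equation}\label{eqn:max}
\Bigl[\E\max\nolimits_i\norm{\vx_i}_\infty^4\Bigr]^{1/2}
\le\inf_{r\ge1}\,(np)^{1/(2r)}\mu_{4r}^2 .
\end{equation}
\end{theorem}

\subsection{Specialization to Gaussian Samples}\label{sec:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:gauss} from Theorem~\ref{thm:main}]
The largest variance of a coordinate is $s:=\norm{\cov}_{\max}$, and the largest
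variance of a marginal is $\norm{\cov}$. The formula for Gaussian moments gives
$\mu_4\nu=\sqrt{3s\norm{\cov}}$ and $\mu_{4r}^2=[(4r-1)!!]^{1/(2r)}s\le4rs$ for each
positive integer $r$. Take $r=\lceil\log(np)\rceil$ in~\eqref{eqn:max} and substitute
into~\eqref{eqn:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The probabilistic content lies in the next result, which we prove from first
principles in Section~\ref{sec:moment}. The summands need not be centered or
symmetrically distributed.

\begin{theorem}[Second Moment of an Independent Sum]\label{thm:moment}
Let $p\ge3$, and let $\bZ_1,\dots,\bZ_n$ be independent, random, self-adjoint
$p\times p$ matrices. Suppose that a number $\sigma\ge0$ satisfies
\begin{equation}\label{eqn:sigma}
\sum\nolimits_i\E\norm{\bZ_i\vu}^2\le\sigma^2\norm{\vu}^2
\quad\text{for all $\vu\in\R^p$},
\end{equation}
and set $L:=(\E\max_i\norm{\bZ_i}^2)^{1/2}$. Then
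\[
\Ln{\sum\nolimits_i(\bZ_i-\E\bZ_i)}\le\sqrt{8\e\log p}\cdot\sigma+8\e\log p\cdot L .
\]
\end{theorem}

Apply this theorem to $\bZ_i=\bM\odot\vx_i\vx_i^*$, for which
$\sum_i(\bZ_i-\E\bZ_i)=n(\bM\odot\scov-\bM\odot\cov)$. By
Lemmas~\ref{lem:variance} and~\ref{lem:size} below, we may take
\[
\sigma=\sqrt{n}\,\norm{\bM}_{1\to2}\,\mu_4\nu,
\qquad\text{while}\qquad
L\le\norm{\bM}\Bigl[\E\max\nolimits_i\norm{\vx_i}_\infty^4\Bigr]^{1/2}.
\]
Dividing by $n$ gives~\eqref{eqn:main}. The second part of Lemma~\ref{lem:size}
gives~\eqref{eqn:max}. \qed

\section{Computing the Variance and the Largest Summand}\label{sec:mask}

The estimates in this section appear in~\cite[Sec.~4]{CGT}. We give a shorter proof of
the first lemma. For the second, we repeat their argument.

\begin{lemma}[Variance of a Summand]\label{lem:variance}
For each $\vu\in\R^p$,
\[
\E\norm{(\bM\odot\vx\vx^*)\vu}^2\le\mu_4^2\nu^2\norm{\bM}_{1\to2}^2\norm{\vu}^2 .
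\]
\end{lemma}

\begin{proof}
The $j$th coordinate of $(\bM\odot\vx\vx^*)\vu$ is $X_j\,(\vw_j^*\vx)$, where $\vw_j$ is
the deterministic vector with entries $m_{jl}u_l$. By Cauchy--Schwarz,
\[
\sum_j\E\bigl[X_j^2(\vw_j^*\vx)^2\bigr]
\le\mu_4^2\nu^2\sum_j\norm{\vw_j}^2
=\mu_4^2\nu^2\sum_l u_l^2\sum_j m_{jl}^2
\le\mu_4^2\nu^2\norm{\bM}_{1\to2}^2\norm{\vu}^2 . \qedhere
\]
\end{proof}

\begin{lemma}[The Largest Summand]\label{lem:size}
We have $\norm{\bM\odot\vx\vx^*}\le\norm{\bM}\norm{\vx}_\infty^2$. For each $r\ge1$, we
also have $\E\max_i\norm{\vx_i}_\infty^4\le(np)^{1/r}\mu_{4r}^4$.
\end{lemma}

\begin{proof}
The first claim follows from $\bM\odot\vx\vx^*=\diag(\vx)\,\bM\diag(\vx)$. For the
second, use Jensen's inequality and bound a maximum by a sum:
\[
\Bigl[\E\max\nolimits_i\norm{\vx_i}_\infty^4\Bigr]^r
\le\E\max\nolimits_i\norm{\vx_i}_\infty^{4r}
\le n\sum\nolimits_j\E|X_j|^{4r}\le np\,\mu_{4r}^{4r}. \qedhere
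\]
\end{proof}

\section{The Moment Inequality}\label{sec:moment}

We prove Theorem~\ref{thm:moment} in two parts. The first establishes the following
bound, and the second reduces the general case to it.

\begin{proposition}[Bounded Summands]\label{prop:bounded}
Let $\bY_1,\dots,\bY_n$ be independent, zero-mean, self-adjoint $p\times p$ random
matrices with sum $\bS$. Suppose that $\norm{\bY_i}\le R$ for each $i$ and that
$\sum_i\E\norm{\bY_i\vu}^2\le\sigma^2\norm{\vu}^2$ for all $\vu\in\R^p$. Then, for each
positive integer $k$,
\[
\bigl[\E\norm{\bS}^{2k}\bigr]^{1/(2k)}\le p^{1/(2k)}\bigl(2\sqrt{k}\,\sigma+kR\bigr).
\]
\end{proposition}

\subsection{Historical Background}\label{sec:history}

Both inequalities are known. Theorem~\ref{thm:moment} follows by symmetrization
from~\cite[Thm.~A.1]{CGT}, and Proposition~\ref{prop:bounded} is a moment form of the
matrix Bernstein inequality~\cite{Tro12}. Our contribution is the argument.

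The closest precedent is the work of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and
Wang~\cite{BKNPW}. They strengthen the Khintchine inequality for a Gaussian matrix by
letting it act on vector-valued polynomials of low degree. They also announce
forthcoming operator proofs of Bernstein-type inequalities. Heidary~\cite{Hei} analyzes
a sparse embedding through a multiplication operator on a graded product space, and the
preprint~\cite{Two} uses spaces of low-degree polynomials for matrices with independent
entries. These works use orthogonal polynomials in scalar random variables. We use only
the projections $\Av_i$, so the summands may have any distribution.

The splitting~\eqref{eqn:split} below is a discrete form of the decomposition into
creation, annihilation, and conservation terms in quantum probability~\cite{HP}. The
same splitting underlies Voiculescu's norm inequality for sums of free
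variables~\cite{Voi,Jun}, where the projections that play the role of $\Df_i$ have sum
at most the identity. Lemma~\ref{lem:order} stands in for that property. The stopping
argument in Part~II is a scalar instance of a device of
Hoffmann-J{\o}rgensen~\cite{HJ}. See~\cite{JMSW} for truncation at the scale of the
largest summand in the matrix setting.

\subsection{Proof, Part I: Bounded Summands}\label{sec:part1}

We prove Proposition~\ref{prop:bounded}, using the projections of
Section~\ref{sec:proj} with $\omega_i=\bY_i$. Let $\vf$ and $\vg$ have order at most
$k$. The pair $(\Av_i\vg,\Av_i\vf)$ is independent of the zero-mean matrix $\bY_i$, so
$\ip{\Av_i\vg}{\bY_i\Av_i\vf}=0$. Thus, when we substitute $\vf=\Av_i\vf+\Df_i\vf$ and
$\vg=\Av_i\vg+\Df_i\vg$ into $\ip{\vg}{\bY_i\vf}$, three terms survive:
\begin{equation}\label{eqn:split}
\ip{\vg}{\bS\vf}
=\sum_i\ip{\Df_i\vg}{\bY_i\Av_i\vf}
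+\sum_i\ip{\bY_i\Av_i\vg}{\Df_i\vf}
+\sum_i\ip{\Df_i\vg}{\bY_i\Df_i\vf}.
\end{equation}
Put $\bV_i:=\E\bY_i^2$. Independence, followed by Jensen's inequality for the convex
function $\vu\mapsto\vu^*\bV_i\vu=\E\norm{\bY_i\vu}^2$, yields
\begin{equation}\label{eqn:jensen}
\sum_i\Ln{\bY_i\Av_i\vf}^2
=\sum_i\E\bigl[(\Av_i\vf)^*\bV_i(\Av_i\vf)\bigr]
\le\sum_i\E\bigl[\vf^*\bV_i\vf\bigr]
\le\sigma^2\Ln{\vf}^2 ,
\end{equation}
and likewise for $\vg$. Apply Cauchy--Schwarz to each sum in~\eqref{eqn:split}. By
Lemma~\ref{lem:order} and~\eqref{eqn:jensen}, each of the first two is at most
$\sqrt{k}\,\sigma\Ln{\vg}\Ln{\vf}$. By Lemma~\ref{lem:order} and the bound
$\norm{\bY_i}\le R$, the third is at most $kR\Ln{\vg}\Ln{\vf}$. Therefore
\begin{equation}\label{eqn:step}
\ip{\vg}{\bS\vf}\le\lambda\Ln{\vg}\Ln{\vf},
\qquad\text{where}\quad\lambda:=2\sqrt{k}\,\sigma+kR .
\end{equation}

Fix a unit vector $\vu\in\R^p$. Expanding the power shows that $\bS^j\vu$ has order at
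most $j$. For $j=1,\dots,k$, we may therefore take $\vf=\bS^{j-1}\vu$ and $\vg=\bS^j\vu$
in~\eqref{eqn:step}, which gives
$\Vert\bS^j\vu\Vert_{L_2}\le\lambda\Vert\bS^{j-1}\vu\Vert_{L_2}$. It follows that
$\Vert\bS^k\vu\Vert_{L_2}\le\lambda^k$. Since $\bS$ is self-adjoint and the Frobenius
norm dominates the spectral norm,
\[
\E\norm{\bS}^{2k}=\E\bigl\Vert\bS^k\bigr\Vert^2
\le\sum\nolimits_{l=1}^p\E\bigl\Vert\bS^k\mathbf{e}_l\bigr\Vert^2\le p\,\lambda^{2k}.
\]
This proves Proposition~\ref{prop:bounded}. \qed

\subsection{Proof, Part II: Truncation}

We turn to Theorem~\ref{thm:moment}. Condition~\eqref{eqn:sigma} makes $L$ finite, and
we may assume that $L>0$. Cut each summand at the level $2L$:
\[
\bZ_i':=\bZ_i\,\mathbf{1}\{\norm{\bZ_i}\le2L\},\qquad
\bY_i:=\bZ_i'-\E\bZ_i',\qquad
b_i:=\norm{\bZ_i-\bZ_i'} .
\]
With $\bS:=\sum_i\bY_i$ and $T:=\sum_i b_i$, the triangle inequality gives
$\norm{\sum_i(\bZ_i-\E\bZ_i)}\le\norm{\bS}+T+\E T$. Hence
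\begin{equation}\label{eqn:cut}
\Ln{\sum\nolimits_i(\bZ_i-\E\bZ_i)}\le\Ln{\bS}+2\Ln{T}.
\end{equation}

The matrices $\bY_i$ satisfy $\norm{\bY_i}\le4L$ and
$\E\norm{\bY_i\vu}^2\le\E\norm{\bZ_i'\vu}^2\le\E\norm{\bZ_i\vu}^2$. Choose
$k=\lceil\log p\rceil$. Then $p^{1/(2k)}\le\sqrt{\e}$, and $k\le2\log p$ because
$\log p>1$. Jensen's inequality and Proposition~\ref{prop:bounded} give
\begin{equation}\label{eqn:small}
\Ln{\bS}\le\sqrt{\e}\,\bigl(2\sqrt{k}\,\sigma+4kL\bigr)
\le\sqrt{8\e\log p}\cdot\sigma+8\sqrt{\e}\,\log p\cdot L .
\end{equation}

To bound $T$, let $\tau$ be the first index $i$ with $\norm{\bZ_i}>2L$, and set
$\tau=\infty$ if there is none. Then $T\le\max_i\norm{\bZ_i}+\sum_{j>\tau}b_j$, and
Markov's inequality gives $\Prob\{\tau<\infty\}\le1/4$. The event $\{\tau=i\}$ is
independent of $(b_j)_{j>i}$, so
\[
\E\Bigl(\sum\nolimits_{j>\tau}b_j\Bigr)^2
=\sum_{i=1}^n\Prob\{\tau=i\}\,\E\Bigl(\sum\nolimits_{j>i}b_j\Bigr)^2
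\le\frac14\E T^2 .
\]
Thus $\Ln{T}\le L+\frac12\Ln{T}$. As $\Ln{T}\le nL$ is finite, we obtain
$\Ln{T}\le2L$.

Insert this bound and~\eqref{eqn:small} into~\eqref{eqn:cut}. The coefficient of $L$ is
$8\sqrt{\e}\log p+4\le18\log p\le8\e\log p$. This completes the proof of
Theorem~\ref{thm:moment}, and with it the proof of Theorem~\ref{thm:main}. \qed

\appendix

\section{Removing a Logarithm for Gaussian Samples}\label{app:gauss}

For Gaussian data we can skip the truncation, and Theorem~\ref{thm:gauss} improves as a
result.

\begin{theorem}[Gaussian Samples, Refined]\label{thm:refined}
If $p\ge3$ and $\vx$ is a zero-mean Gaussian vector, then
\[
\Bigl[\E\bigl\Vert\bM\odot\scov-\bM\odot\cov\bigr\Vert^2\Bigr]^{1/2}
\le9\norm{\bM}_{1\to2}\sqrt{\frac{\norm{\cov}_{\max}\norm{\cov}\log p}{n}}
+37\norm{\bM}\,\frac{\norm{\cov}_{\max}\log p}{n}.
\]
\end{theorem}

\begin{proof}
Put $s:=\norm{\cov}_{\max}$, and write $\vx_i=\cov^{1/2}\omega_i$ with independent
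standard Gaussian vectors $\omega_i$. We run the argument of Section~\ref{sec:part1}
with these variables and with $\bY_i=\bM\odot\vx_i\vx_i^*-\bM\odot\cov$. By
Lemma~\ref{lem:variance} and Section~\ref{sec:gauss}, we may take
$\sigma^2=3ns\norm{\cov}\norm{\bM}_{1\to2}^2$. The vectors $\vf=\bS^{j-1}\vu$ and
$\vg=\bS^j\vu$ have order at most $k$, and their entries are polynomials of degree at
most $2k$ in the Gaussian coordinates. All expectations are therefore finite, and only
the third sum in~\eqref{eqn:split} needs a new bound.

Let $\nabla_i$ be the gradient in $\omega_i$. A coordinate of $\vx_i$ has the form
$X=\va^*\omega_i$ with $\norm{\va}^2\le s$. For a scalar polynomial $h$, Gaussian
integration by parts gives
\[
\E X^2h^2=\norm{\va}^2\E h^2+2\E\bigl[Xh\;\va^*\nabla_ih\bigr]
\le s\E h^2+\tfrac12\E X^2h^2+2s\E\norm{\nabla_ih}^2 .
\]
Hence $\E X^2h^2\le2s\E h^2+4s\E\norm{\nabla_ih}^2$. Apply this to each coordinate of
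$\vx_i\odot\Df_i\vf$, and note that $\nabla_i\Df_i=\nabla_i$. We find that
\begin{equation}\label{eqn:weighted}
\sum_i\Ln{\vx_i\odot\Df_i\vf}^2
\le2s\sum_i\Ln{\Df_i\vf}^2+4s\sum_{l=1}^p\E\norm{\nabla f_l}^2
\le10ks\Ln{\vf}^2 .
\end{equation}
The last step uses Lemma~\ref{lem:order} and the bound
$\E\norm{\nabla h}^2\le2k\E h^2$ for polynomials of degree at most $2k$. Indeed, if $h$
has coefficients $c_\alpha$ in the orthonormal Hermite basis, then
$\E\norm{\nabla h}^2=\sum_\alpha|\alpha|\,c_\alpha^2$. The estimate~\eqref{eqn:weighted}
holds for $\vg$ as well.

Next, $\norm{\bM\odot\cov}\le s\norm{\bM}$, because every $\vw\in\R^p$ satisfies
\[
|\vw^*(\bM\odot\cov)\vw|=\bigl|\E\,(\vx\odot\vw)^*\bM(\vx\odot\vw)\bigr|
\le s\norm{\bM}\norm{\vw}^2 .
\]
The third sum in~\eqref{eqn:split} equals
\[
\sum_i\ip{\vx_i\odot\Df_i\vg}{\bM(\vx_i\odot\Df_i\vf)}
-\sum_i\ip{\Df_i\vg}{(\bM\odot\cov)\Df_i\vf}.
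\]
By Cauchy--Schwarz, \eqref{eqn:weighted}, and Lemma~\ref{lem:order}, it is at most
$11ks\norm{\bM}\Ln{\vg}\Ln{\vf}$. The conclusion of Proposition~\ref{prop:bounded}
therefore holds with $R=11s\norm{\bM}$. Take $k=\lceil\log p\rceil$, divide by $n$, and
use $\sqrt{24\e}<9$ and $22\sqrt{\e}<37$.
\end{proof}

\end{document}
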